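\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\LI}{\mathcal{L}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\FM}{\mathrm{FM}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\crit}{\mathrm{crit}}
\newcommand{\too}{\longrightarrow}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Gal}{Gal}
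\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\cind}{c-ind}

\newtheorem*{Main}{Main Theorem}
\newtheorem{Lem}{Lemma}[section]
\newtheorem{Pro}[Lem]{Proposition}
\newtheorem{Thm}[Lem]{Theorem}
\newtheorem{Cor}[Lem]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Lem]{Definition}

\title[L-invariants without non-criticality]{L-invariants of Hilbert modular forms without non-criticality assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\pi$ be a cuspidal, cohomological automorphic representation of an inner form of $\PGL_2$ over a totally real field $F$, with Steinberg component at a prime $\p$. Gehrmann and Pati identified its automorphic and Fontaine--Mazur $\LI$-invariants when both $\pi$ and its Galois representation are non-critical at $\p$. We remove both assumptions. To each embedding of $F_\p$ we attach an automorphic $\LI$-invariant in the projective line, and we show that it equals the Fontaine--Mazur invariant, the value $\infty$ included. We also prove that the two non-criticality conditions are equivalent. There is no restriction on the weight, on the prime or on the residual representation.
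\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}
This article has two goals. Let $\pi$ be a cuspidal, cohomological automorphic representation of an inner form $G$ of $\PGL_2$ over a totally real field $F$. Suppose that $G$ splits at a prime $\p$ above $p$ and that $\pi_\p$ is the Steinberg representation, and let $\rho_\p$ be the local Galois representation of $\pi$ at $\p$. The first goal is to compare the automorphic $\LI$-invariant of $\pi$ with the Fontaine--Mazur $\LI$-invariant of $\rho_\p$, assuming nothing else. The comparison is known
\begin{enumerate}[1.]
\item for $F=\Q$, by Bertolini--Darmon--Iovita \cite{BDI} and Seveso \cite{Sev},
\item in parallel weight $2$, by Spie\ss\ \cite{Sp} and Gehrmann--Rosso \cite{GR}, and
\item in any weight if both $\pi$ and $\rho_\p$ are non-critical, by Gehrmann--Pati \cite[Theorem 4.6]{GP}.
\end{enumerate}
Non-criticality of $\pi$ is a classicality property of overconvergent cohomology. Non-criticality of $\rho_\p$ means that no Hodge line is the kernel of the monodromy operator. Both hold if the slope is small. But in parallel weight at least $4$ the slope is never small once $[F_\p:\Q_p]\geq 3$. The second goal is to show that the two conditions are the same.

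Let $\Omega$ be a large $p$-adic field and $\Sigma_\p$ the set of embeddings $F_\p\to\Omega$. The space $\Hom_{\mathrm{cont}}(F_\p^\times,\Omega)$ has a basis consisting of the valuation $\ord$ and the logarithms $\log_\sigma$, $\sigma\in\Sigma_\p$. The Hodge line of $\rho_\p$ at $\sigma$ is described by an invariant $\LI_\sigma\in\Omega\cup\{\infty\}$, and $\sigma$ is called \emph{critical} if $\LI_\sigma=\infty$. Put
\[
\LI_\sigma^{\FM}=\begin{cases}\Omega\cdot(\log_\sigma-\LI_\sigma\ord)&\text{if }\LI_\sigma\neq\infty,\\ \Omega\cdot\ord&\text{if }\LI_\sigma=\infty,\end{cases}
\qquad\qquad \LI^{\FM}=\sum_{\sigma\in\Sigma_\p}\LI_\sigma^{\FM}.
\]
For each sign character $\epsilon$, Gehrmann and Pati define a subspace $\LI_\p(\pi)^\epsilon$ of $\Hom_{\mathrm{cont}}(F_\p^\times,\Omega)$ by means of the locally $\Q_p$-analytic Steinberg representation. The same construction with the locally $\sigma$-analytic Steinberg representation gives a subspace $\LI_\sigma(\pi)^\epsilon$ of the plane $\langle\ord,\log_\sigma\rangle$ (see Definition \ref{defL}).

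\begin{Main}
For every $\pi$ as above and every sign character $\epsilon$ the following holds.
\begin{enumerate}[(a)]
\item $\LI_\sigma(\pi)^\epsilon=\LI_\sigma^{\FM}$ for every $\sigma\in\Sigma_\p$, critical or not.
\item $\pi$ is non-critical at $\p$ if and only if $\rho_\p$ is non-critical.
\item $\LI^{\FM}\subseteq\LI_\p(\pi)^\epsilon$, with equality if at most one embedding is critical.
\end{enumerate}
\end{Main}

In particular, the automorphic invariants always determine $\rho_\p$, given the weight. The equality of \cite{GP} holds, in its original form, under either one of its two hypotheses, and unconditionally if $[F_\p:\Q_p]\leq 2$ (see Corollary \ref{cor}).

The closest earlier result in the critical case is due to Ding \cite{Ding}. He works with the completed cohomology of a Shimura curve, assuming that $\p$ is the only prime above $p$ and that the residual representation is absolutely irreducible. He recovers the invariants $\LI_\sigma$ at the non-critical embeddings and detects the critical ones by companion vectors. We borrow from him the use of $\sigma$-analytic, partially de Rham families. He \cite{He} studies companion points in the Steinberg case on definite unitary eigenvarieties under Taylor--Wiles hypotheses. Bergdall and Hansen \cite{BH} treat critical points of Hilbert eigenvarieties assuming, among other things, that overconvergent cohomology is concentrated in the middle degree.

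The proof in \cite{GP} differentiates the $U_\p$-eigenvalue along an eigenvariety that is \'etale over the weight space. Without non-criticality neither \'etaleness nor flatness is available, and we proceed in three steps. First, we prove concentration in the middle degree (Theorem \ref{conc}), which gives flatness. As in Caraiani--Tamiozzo \cite{CT}, we use the results of Tian--Xiao \cite{TX} at an auxiliary prime. In the spirit of \cite{AHTW}, genericity of $\pi$ at that prime replaces all residual hypotheses. Second, we show that in the possibly non-\'etale local ring of the $\sigma$-eigencurve the weight and the $U_\p$-eigenvalue generate a principal ideal, and that $\LI_\sigma$ is their ratio, up to sign (Proposition \ref{local}). For non-critical $\sigma$ this rests on the cup product argument of Greenberg--Stevens \cite{GS}. For critical $\sigma$ it refines the constancy of weights in critical deformations (cf.\ \cite{Berg}, \cite{BHS}). Third, a Koszul complex computation shows that the same ratio is the automorphic invariant.

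Some questions remain open. It is expected that critical embeddings never occur. This is asserted in \cite{Xie} when $\p$ is the only prime above $p$, by an argument that is questioned in \cite[Section 4.4]{GP}. We neither use nor prove this. If two or more embeddings are critical, we obtain only the inclusion in (c), although (a) and (b) hold. We do not treat fields with complex places; see \cite{BGW} for conditional results on groups without discrete series.

\subsection*{Notations}
We write $\mathcal F(X,Y)$ for the set of maps from $X$ to $Y$ and $(\cdot)^\vee$ for linear duals. The cyclotomic character is denoted by $\omega$ and has Hodge--Tate weight $1$. The local reciprocity map sends uniformizers to geometric Frobenius elements. We put $B_e=B_{\mathrm{cris}}^{\varphi=1}$.

\subsection*{Setup}
\textit{A number field.} For $F=\Q$ both non-criticality conditions are automatic and the Main Theorem is contained in \cite{GP}, so we assume $F\neq\Q$. Let $\cO_\p$ be the valuation ring of $F_\p$, $\varpi$ a uniformizer and $|\cdot|$ the normalized absolute value. Thus $\ord(\varpi)=1$, and $\omega=|\cdot|\prod_{\tau\in\Sigma_\p}\tau$ as a character of $F_\p^\times$. We put $\log_\sigma=\log_p\circ\,\sigma$, where $\log_p(p)=0$. For $J\subseteq\Sigma_\p$ let $\Lambda_J$ be the span of $\ord$ and the $\log_\sigma$ with $\sigma\in J$.

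\textit{A quaternion algebra.} Let $D$ be a quaternion algebra over $F$ that is split at $\p$ and at exactly $q$ real places, and let $G$ be the quotient of $D^\times$ by its centre. We identify $G_\p=G(F_\p)$ with $\PGL_2(F_\p)$, and write $B$ for the upper triangular subgroup and $I_\p$ for the standard Iwahori subgroup. Let $G(F)^+$ be the intersection of $G(F)$ with the identity component of $G_\infty$. We fix a character $\epsilon$ of $\pi_0(G_\infty)$.

\textit{An automorphic representation.} The representation $\pi$ is the Jacquet--Langlands transfer of a cuspidal representation of $\PGL_2(\A)$. We fix an embedding $\overline\Q\to\overline\Q_p$ and a sufficiently large finite extension $\Omega$ of $\Q_p$. The weight of $\pi$ is a tuple of even integers $k_\tau\geq0$ indexed by the embeddings $\tau\colon F\to\Omega$. Let $V_\tau$ be the representation $\mathrm{Sym}^{k_\tau}\otimes\det^{-k_\tau/2}$ taken via $\tau$, and put
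\[
W=\bigotimes_{\tau\in\Sigma_\p}V_\tau,\qquad V^\p=\bigotimes_{\tau\notin\Sigma_\p}V_\tau .
\]
We fix a level $K^\p\subseteq G(\A^{\p,\infty})$ under which $\pi$ has non-zero invariants, and a finite set $S$ of primes containing $\p$, the primes ramified in $D$ and those at which $K^\p$ is not maximal. Let $\T$ be the spherical Hecke algebra away from $S$ over $\Omega$ and $\m\subseteq\T$ the maximal ideal of $\pi$. If we shrink $K^\p$ or enlarge $S$, the cohomology groups and maps considered below become direct summands of the new ones. In the proofs we may and do therefore assume that $K^\p$ is sufficiently small and that $S$ contains all primes above $p$.

\textit{A Galois representation.} Let $\rho\colon\Gal(\overline F/F)\to\GL_2(\Omega)$ be attached to $\pi$, normalized so that $\det\rho=\omega$. It is absolutely irreducible. Let $\rho_\p$ be its restriction to $\cG=\Gal(\overline F_\p/F_\p)$. For all cohomological Hilbert newforms we use local-global compatibility at all finite places (see \cite{Saito} and \cite{Sk} for the places above $p$). In our normalization it says that the Weil--Deligne representation at $v$ is the parameter of $\pi_v\otimes|\det|^{1/2}$, and that the Hodge--Tate weights at $\tau$ are $1+k_\tau/2$ and $-k_\tau/2$.

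\section{Cohomology of $\p$-arithmetic groups}
In this section we recall the construction of \cite{GP} and adapt it to single embeddings.

\subsection{The Steinberg case}
For a locally convex $\Omega$-vector space $Y$ with a continuous action of $G_\p$ we abbreviate
\[
H^i(Y)=H^i\Big(G(F)^+,\mathcal F\big(G(\A^{\p,\infty})/K^\p,\Hom_{\mathrm{cont}}(Y,(V^\p)^\vee)\big)\Big)^\epsilon_\m .
\]
If this space is finite-dimensional, we denote its dual by $H_i(Y)$. The exact sequences of representations used below are strict, so they induce long exact sequences by the Hahn--Banach theorem. Let $\St^\infty$ be the smooth Steinberg representation. The following is shown in Sections 1.2 and 1.3 of \cite{GP}.

\begin{Lem}\label{classical}
The space $H^i(\St^\infty\otimes W)$ is non-zero exactly for $i=q$, and $H^i(W)$ is non-zero exactly for $i=q+1$. These two spaces are finite-dimensional and killed by $\m$. The non-split smooth extension of $\Omega$ by $\St^\infty$ induces an isomorphism between them.
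\end{Lem}

\subsection{Partially analytic principal series}
Let $J\subseteq\Sigma_\p$. A function on an $F_\p$-analytic manifold is \emph{$J$-analytic} if it is locally a power series in the images of the coordinates under the embeddings in $J$. Let $N$ be a finite-dimensional $J$-analytic representation of $F_\p^\times$. An element of $B$ with diagonal entries $b_1,b_2$ acts on $N$ through $b_1/b_2$, and we put
\[
\II_J(N)=\{f\colon G_\p\to N\ J\text{-analytic}\mid f(bg)=b.f(g)\ \text{for}\ b\in B\}\otimes\bigotimes_{\tau\in\Sigma_\p\setminus J}V_\tau .
\]
For a smooth character $\mu$ we have $\II_\emptyset(\mu)=i_B(\mu)\otimes W$, where $i_B$ is unnormalized smooth induction. For $T\subseteq J$ we define
\[
\chi_J=\prod_{\sigma\in J}\sigma^{-k_\sigma/2},\qquad \chi_{J,T}=\chi_J\prod_{\tau\in T}\tau^{k_\tau+1}.
\]
For $J'\subseteq J$ we have the BGG sequence
\begin{equation}\label{BGG}
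0\to\II_{J'}(\chi_{J'})\to\II_J(\chi_J)\to\bigoplus_{\substack{T\subseteq J\setminus J'\\ \#T=1}}\II_J(\chi_{J,T})\to\bigoplus_{\substack{T\subseteq J\setminus J'\\ \#T=2}}\II_J(\chi_{J,T})\to\cdots
\end{equation}
(cf.\ \cite{Sch}). In a local coordinate $z$ on $B\backslash G_\p$ it is the Koszul complex of the operators $(\partial/\partial\tau(z))^{k_\tau+1}$, $\tau\in J\setminus J'$, which shows that it is exact. We put $\St_J=\II_J(\chi_J)/W$, so that $\St_\emptyset=\St^\infty\otimes W$.

\subsection{Definition of the L-invariants}
Following Breuil \cite{Br}, for $\lambda\in\Lambda_J$ let $N_\lambda$ be the space $\Omega[\eta]/(\eta^2)$ with $F_\p^\times$ acting by $\chi_J(1+\lambda\eta)$. Then $\II_J(N_\lambda)$ is a self-extension of $\II_J(\chi_J)$. Its boundary map $\partial_\lambda$ yields a map
\[
c_{J,\lambda}\colon H^q(\St_J)\too H^q(\II_J(\chi_J))\xrightarrow{\ \partial_\lambda\ }H^{q+1}(\II_J(\chi_J))\too H^{q+1}(W)
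\]
that depends linearly on $\lambda$. For $J'\subseteq J$ let $\res\colon H^q(\St_J)\to H^q(\St_{J'})$ be the restriction map. By functoriality,
\begin{equation}\label{res}
c_{J,\lambda}=c_{J',\lambda}\circ\res\qquad\text{for }\lambda\in\Lambda_{J'}.
\end{equation}
The map $c_{\emptyset,\ord}$ is the isomorphism of Lemma \ref{classical}, up to a non-zero scalar.

\begin{Def}\label{defL}
We put
\[
\LI_\sigma(\pi)^\epsilon=\{\lambda\in\Lambda_{\{\sigma\}}\mid c_{\{\sigma\},\lambda}=0\},\qquad
\LI_\p(\pi)^\epsilon=\{\lambda\in\Lambda_{\Sigma_\p}\mid c_{\Sigma_\p,\lambda}=0\}.
\]
We call $\pi$ \emph{non-critical} at $\p$ if $H^i(\II_{\Sigma_\p}(\chi_{\Sigma_\p}))\to H^i(\II_\emptyset(1))$ is bijective for all $i$ and all sign characters.
\end{Def}
The last two notions are those of \cite[Definitions 3.2 and 2.4]{GP}.

\section{Overconvergent cohomology}
We show that $\pi$ and its companions contribute to overconvergent cohomology in the middle degree only. The proof is an induction on $q$. In this section $D$ is therefore allowed to be any quaternion algebra that is split at $\p$ and at the primes outside $S$, and $K^\p$ any level that is maximal outside $S$, whether or not $\pi$ contributes.

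The set $J$ is either $\Sigma_\p$ or consists of one element. We fix $T\subseteq J$ and put $\chi=\chi_{J,T}$ and $a=\chi(\varpi)^{-1}$.

\subsection{Families}
Let $\cU$ be a small closed polydisc around $0$ with coordinates $\kappa_\sigma$, $\sigma\in J$. Let $R=\Omega[[u,\kappa_\sigma\,(\sigma\in J)]]$ and consider the character
\[
\xi\colon F_\p^\times\too R^\times,\qquad \xi(y)=(1+u)^{\ord(y)}\exp\Big(\sum_{\sigma\in J}\kappa_\sigma\log_\sigma(y)\Big).
\]
Its restriction to $\cO_\p^\times$ takes values in $\cO(\cU)^\times$. An $R$-module $N$ of finite length is regarded as a representation of $F_\p^\times$ via $\chi\xi^{-1}$.

Let $\cA$ be the $J$-analytic induction of $\chi\xi^{-1}$ from $B\cap I_\p$ to $I_\p$, with a fixed small radius of analyticity, tensored with the $V_\tau$ for $\tau\in\Sigma_\p\setminus J$. It is a Banach $\cO(\cU)$-module. The theorem of Kohlhaase and Schraen (\cite[Theorem 2.5]{KS}, cf.\ \cite[Theorem 2.11]{GP}) gives an exact sequence, functorial in $N$,
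\begin{equation}\label{KS}
0\to\cind_{I_\p}^{G_\p}(\cA\otimes_{\cO(\cU)}N)\xrightarrow{U_\p-a\xi(\varpi)}\cind_{I_\p}^{G_\p}(\cA\otimes_{\cO(\cU)}N)\to\II_J(N)\to0 .
\end{equation}
Here $U_\p$ is normalized so that it acts on analytic functions by the substitutions $z\mapsto\varpi z+c$. We apply the theorem to $G_\p$ as an $F_\p$-analytic group if $J=\{\sigma\}$, and as a $\Q_p$-analytic group if $J=\Sigma_\p$. The case of general $N$ follows from that of characters by d\'evissage.

Let $X$ be the locally symmetric space of level $K^\p I_\p$, and let $\cD$ be the continuous dual of the fibre of $\cA\otimes V^\p$ at $0$. The operator $U_\p$ is compact on the finite complexes computing (co)homology with these coefficients. Hence slope decompositions exist for $H^i(X,\cD)$, for its compactly supported and boundary versions, and locally in families (see \cite{Han} and \cite[Section 2.3]{GP}). We write $E^i$ for the generalized eigenspace of $(\m,U_\p-a)$ in $H^i(X,\cD)^\epsilon$. It is finite-dimensional.

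\begin{Pro}\label{family}
Suppose that $E^i=0$ for $i\neq q$. After shrinking $\cU$ there is a finite free $\cO(\cU)$-module $M$ with actions of $\T$ and $U_\p$, whose fibre at $0$ is dual to $E^q$, and which has the following properties. Let $\cT\subseteq\End_{\cO(\cU)}(M)$ be the $\cO(\cU)$-algebra generated by these operators, and define $u\in\cT$ by $U_\p=a\xi(\varpi)$.
\begin{enumerate}[(i)]
\item Let $\widehat M$ be the completion of $M$ at $0$. For $R$-modules $N$ of finite length there are $\T$-equivariant isomorphisms
\[
H_i(\II_J(N))\cong\Tor^R_{i-q}(\widehat M,N),
\]
compatible with boundary maps up to sign. These groups vanish unless $i\in\{q,q+1\}$.
\item If $M\neq0$, then $\cT$ is reduced and has a unique point $x$ above $0$. There is a continuous representation $\rho_\cT\colon\Gal(\overline F/F)\to\GL_2(\cT)$ with determinant $\omega$ and $\rho_x\cong\rho$.
\item If $M\neq 0$, there is a set $Z$ of points of $\cT$, Zariski dense above every smaller polydisc, as follows. For $z\in Z$ the representation $\rho_z$ is attached to a cuspidal representation $\pi_z$ of $G$ of level $K^\p I_\p$ and of some weight $k'$, with $k'_\tau=k_\tau$ for $\tau\notin J$. Moreover, $\chi\xi_z^{-1}=\mu\prod_{\sigma\in J}\sigma^{-k'_\sigma/2}$ with $\mu$ unramified, and $\pi_{z,\p}$ is a quotient of $i_B(\mu)$.
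\end{enumerate}
\end{Pro}
\begin{proof}
Choose $h$ larger than the valuation of $a$. For small $\cU$ the slope $\leq h$ part of the chain complex of $X$ with coefficients in $\cA\otimes V^\p$ is perfect over $\cO(\cU)$ and compatible with base change. The Hecke operators generate a finite $\cO(\cU)$-algebra of endomorphisms of it in the derived category. The local ring of $\cU$ at $0$ is henselian. After shrinking $\cU$ we can thus split off the summand belonging to $(\m,U_\p-a)$ and $\epsilon$. Its fibre at $0$ has homology $(E^i)^\vee$ in degree $i$. By Nakayama's lemma, after shrinking again, it is a free module $M$ placed in degree $q$.

By \eqref{KS} and Shapiro's lemma, $H_\bullet(\II_J(N))$ is functorially the homology of
\[
\widehat M\otimes_{\Omega[[\kappa]]}N\xrightarrow{u\otimes1-1\otimes u}\widehat M\otimes_{\Omega[[\kappa]]}N,
\]
placed in degrees $q+1$ and $q$. Here $\kappa=(\kappa_\sigma)_{\sigma\in J}$. Since $\widehat M$ is free over $\Omega[[\kappa]]$, this complex computes $\Tor^R(\widehat M,N)$. This proves (i).

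Consider the points of $\cU$ whose coordinates are sufficiently large and sufficiently divisible integers. At such a point $\chi\xi^{-1}$ agrees on $\cO_\p^\times$ with $\prod_{\sigma\in J}\sigma^{-k'_\sigma/2}$ for large even integers $k'_\sigma$. The slope $\leq h$ homology is then classical of weight $k'$. This is \cite[Theorem 2.10]{GP} for $J=\Sigma_\p$, and the proof for $J=\{\sigma\}$ is the same: on the higher terms of the BGG sequence the slopes tend to infinity with the $k'_\sigma$. We keep only the points for which $k'$ is not parallel. They are Zariski dense in every polydisc around $0$, and their classical homology is cuspidal (see \cite{Ha}).

On these fibres $\T$ acts semisimply. So does $U_\p$. Indeed, the valuation of the product of its two eigenvalues on the Iwahori invariants of a principal series tends to infinity with $k'$, so an eigenvalue of slope $\leq h$ is simple. A nilpotent element of $\cT$ therefore kills a Zariski dense set of fibres of $M$ and is zero. As $\cT$ is finite and torsion-free over $\cO(\cU)$, the points above the chosen weights form a set $Z$ as in (iii).

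After shrinking $\cU$, the traces of the $\rho_z$ interpolate to a continuous pseudocharacter with values in $\cT$ by \cite[Proposition 7.1.1]{Ch}. At $x$ it is $\tr\rho$. Since $\rho$ is absolutely irreducible, the pseudocharacter comes from a representation near $x$ (see \cite[Section 4.3]{BC}).
\end{proof}

\subsection{Concentration in the middle degree}

\begin{Lem}\label{boundary}
The generalized eigenspace of $(\m,U_\p-a)$ in the cohomology of the Borel--Serre boundary of $X$ with coefficients in $\cD$ is zero.
\end{Lem}
\begin{proof}
We may assume $D=M_2(F)$. The boundary is fibred over locally symmetric spaces of the diagonal torus. Take coefficients in an invariant lattice of $\cD$, which is a profinite module. On the terms of the Leray spectral sequence the operator $T_\fl$ acts as $[\fl]+\mathcal N(\fl)[\fl]^{-1}$, where $[\fl]$ denotes translation on the torus (cf.\ \cite{Ha}). With finite coefficients these translations factor through a ray class group. In the limit they come from a continuous action of the abelianized Galois group of $F$. If the eigenvalues of $\pi$ occurred on a non-torsion class, the Chebotarev density theorem would show that $\tr\rho$ factors through this abelian quotient. This contradicts the absolute irreducibility of $\rho$.
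\end{proof}

\begin{Thm}\label{conc}
We have $E^i=0$ for all $i\neq q$.
\end{Thm}
\begin{proof}
We treat all sign characters at once and argue by induction on $q$. The case $q=0$ is clear. Let $q>0$. Choose an odd prime $\ell$ that splits completely in $F$ and is prime to $S$, and add the primes above $\ell$ to $S$. An isomorphism $\mathbb C\cong\overline\Q_\ell$ attaches to each real place $v$ a prime $\fl_v$ above $\ell$. For a non-empty set $\Theta$ of real places at which $D$ splits, let $D_\Theta$ be the quaternion algebra that differs from $D$ exactly at the places $v$ and $\fl_v$ with $v\in\Theta$.

\textit{Step 1: the special fibre.} Let $\cX$ be the geometric special fibre at $\ell$ of the Shimura variety of $D^\times$, with level maximal at $\ell$. It is smooth of dimension $q$. Let $j\colon\cX\to\cX^*$ be its minimal compactification, which is the identity unless $D=M_2(F)$. We use the following facts from \cite[Section 4 and Theorem 5.2]{TX}; see also \cite{CT}.
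\begin{itemize}
\item The partial Hasse invariants cut out smooth proper divisors $\mathcal Z_v\subseteq\cX$, one for each real place $v$ at which $D$ splits. Their union $\mathcal Z$ has normal crossings.
\item The intersection $\mathcal Z_\Theta=\bigcap_{v\in\Theta}\mathcal Z_v$ is isomorphic to the geometric special fibre of a smooth proper model of the Shimura variety of $D_\Theta^\times$, with maximal level at $\ell$. These isomorphisms are compatible with the towers of prime-to-$\ell$ levels and their Hecke actions. No $\mathbb P^1$-factors occur, because $\ell$ splits completely.
\end{itemize}
The ordinary locus $\cY=\cX^*\setminus\mathcal Z$ is affine. Indeed, the product of the partial Hasse invariants is a section of an ample line bundle. (If $D\neq M_2(F)$, this is applied on the auxiliary unitary Shimura variety, whose geometric components are finite covers of those of $\cX$.)

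\textit{Step 2: coefficients.} An invariant lattice in $\cD$ is an inverse limit of finite modules of $p$-power order for the level at $p$. It defines a pro-system of locally constant \'etale sheaves on $\cX$. We define cohomology with coefficients in $\cD$ by passing to the limit and inverting $p$. All groups in the limit are finite, so exact sequences and vanishing statements pass to it. We also take invariants under the centre, which acts through a finite group, and localize at $\m$.

With these conventions $H^i(\cX,\cD)$ and $H^i_c(\cX,\cD)$ are the corresponding localized cohomology groups of $X$, and $H^i(\mathcal Z_\Theta,\cD)$ is the analogous group for $D_\Theta$. This follows from smooth and proper base change, using a smooth toroidal compactification if $D=M_2(F)$. All maps below commute with $U_\p$.

\textit{Step 3: the non-ordinary locus.} We claim that $U_\p-a$ is bijective on $H^\bullet(\mathcal Z_\Theta,\cD)$. Otherwise the generalized eigenspace for $D_\Theta$ is non-zero. By the induction hypothesis Proposition \ref{family} applies to $D_\Theta$, with $M\neq0$. Let $v\in\Theta$ and let $g$ be a lift of arithmetic Frobenius at $\fl_v$. For $z\in Z$ the transfer of $\pi_z$ to $\PGL_2$ is an unramified twist of the Steinberg representation at $\fl_v$. Hence $(\tr\rho_z(g))^2=(1+\ell)^2$, and by density $(\tr\rho(g))^2=(1+\ell)^2$. This is impossible, because $\pi_{\fl_v}$ is unramified and infinite-dimensional.

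Bijectivity of $U_\p-a$ is inherited by kernels, cokernels and extensions. By the Mayer--Vietoris spectral sequence and by purity, $U_\p-a$ is therefore bijective on $H^\bullet(\mathcal Z,\cD)$ and on the cohomology with supports $H^\bullet_{\mathcal Z}(\cX,\cD)$.

\textit{Step 4: conclusion.} There are exact sequences
\begin{gather*}
H^i_{\mathcal Z}(\cX,\cD)\too H^i_c(\cX,\cD)\too H^i(\cY,j_!\cD),\\
H^i_c(\cY,Rj_*\cD)\too H^i(\cX,\cD)\too H^i(\mathcal Z,\cD).
\end{gather*}
By Artin's vanishing theorem $H^i(\cY,j_!\cD)=0$ for $i>q$. Applying the same theorem to the duals of the finite coefficient sheaves and using Verdier duality, we get $H^i_c(\cY,Rj_*\cD)=0$ for $i<q$. Hence $U_\p-a$ is injective on $H^i(\cX,\cD)$ for $i<q$ and surjective on $H^i_c(\cX,\cD)$ for $i>q$. The generalized $a$-eigenspaces of these groups are finite-dimensional direct summands, so they vanish in the respective ranges. By Lemma \ref{boundary} both of them are isomorphic to $E^i$.
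\end{proof}

\section{Fontaine--Mazur L-invariants}
This section is local. We prove a formula of Greenberg--Stevens type that holds for small extensions of Artin rings and includes the critical case.

\subsection{Hodge lines}
For $Q\in H^1(\cG,\Omega(1))=F_\p^\times\widehat\otimes\,\Omega$ let $V_Q$ be the corresponding extension of $\Omega$ by $\Omega(1)$. It is semistable, and it is non-crystalline exactly if $\ord(Q)\neq0$. In that case its $(\varphi,N)$-module is independent of $Q$. It has a basis $e_0,e_1$ with $\varphi e_0=p^{-1}e_0$, $\varphi e_1=e_1$ and $\ker N=\langle e_0\rangle$. We scale the basis so that the Hodge line of $V_Q$ at $\sigma$ is spanned by $e_1+\frac{\log_\sigma(Q)}{\ord(Q)}e_0$.

By local-global compatibility $\rho_\p$ has the same $(\varphi,N)$-module. At $\sigma$ its filtration is the whole space in degrees $\leq-1-k_\sigma/2$, a line $\Fil_\sigma$ in the degrees from $-k_\sigma/2$ to $k_\sigma/2$, and zero above.

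\begin{Def}
We define $\LI_\sigma\in\Omega\cup\{\infty\}$ by $\Fil_\sigma=\langle e_1+\LI_\sigma e_0\rangle$, where $\LI_\sigma=\infty$ means $\Fil_\sigma=\langle e_0\rangle$. Let $\Sigma^{\crit}$ be the set of $\sigma\in\Sigma_\p$ with $\LI_\sigma=\infty$. We call $\rho_\p$ \emph{non-critical} if $\Sigma^{\crit}=\emptyset$.
\end{Def}
The spaces $\LI^{\FM}_\sigma$ and $\LI^{\FM}$ were defined in the introduction. With our normalization, $\LI^{\FM}$ for a Tate curve is the annihilator of the Tate period. Weak admissibility, applied to $\langle e_0\rangle$, gives
\begin{equation}\label{wa}
\sum_{\sigma\in\Sigma^{\crit}}(k_\sigma+1)\leq\frac12\sum_{\tau\in\Sigma_\p}k_\tau .
\end{equation}

\subsection{Infinitesimal deformations}
For an $\Omega$-linear representation $V$ of $\cG$ we have $B_\dR\otimes_{\Q_p}V=\bigoplus_{\tau\in\Sigma_\p}B_\dR\otimes_{F_\p,\tau}V$. We call the summands the $\tau$-components, and say that $V$ is de Rham at $\tau$ if its $\tau$-component is a trivial $B_\dR$-representation.

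\begin{Lem}\label{trace}
Let $\sigma\in\Sigma_\p$ and $c\in H^1(\cG,B_e\otimes\Omega(1))$. If the image of $c$ in $H^1(\cG,B_\dR\otimes\Omega(1))$ has trivial $\tau$-component for all $\tau\neq\sigma$, then this image is zero.
\end{Lem}
\begin{proof}
By Tate's theorem, $H^1(\cG,B_\dR(1))\to H^1(\cG,(B_\dR/B_\dR^+)(1))$ is an isomorphism of one-dimensional $F_\p$-vector spaces. The fundamental exact sequence thus shows that the image of $H^1(\cG,B_e(1))$ is the kernel of a $\Q_p$-linear map
\[
\partial\colon F_\p\cong H^1(\cG,B_\dR(1))\too H^2(\cG,\Q_p(1))\cong\Q_p .
\]
Kummer classes of units lie in the image of the Bloch--Kato exponential \cite[Section 3]{BK}, so they vanish in $H^1(\cG,B_e(1))$. Their cup products with $H^1(\cG,\Q_p)$ generate $H^2(\cG,\Q_p(1))$. Hence this group maps to zero in $H^2(\cG,B_e(1))$, and $\partial\neq0$. So $\partial(y)=\tr_{F_\p/\Q_p}(\beta y)$ with $\beta\neq0$. After extending scalars to $\Omega$ it becomes $(y_\tau)\mapsto\sum_\tau\tau(\beta)y_\tau$, and all its coefficients are non-zero.
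\end{proof}

Fix $\sigma\in\Sigma_\p$. Let $A$ be a finite local $\Omega$-algebra with maximal ideal $\m_A$ and residue field $\Omega$, and let $I\subseteq\m_A$ be an ideal with $\m_AI=0$. Let $u,\kappa\in I$ and $\xi=1+u\ord+\kappa\log_\sigma$. We view $\xi$ as a character of $\cG$. Its Sen weight is $\kappa$ at $\sigma$ and $0$ at the other embeddings.

\begin{Pro}\label{local}
Let $V_A$ be a deformation of $\rho_\p$ to $A$ with determinant $\omega$. Assume that
\begin{enumerate}[(1)]
\item there is an equivariant $B_e\otimes A$-linear map $B_e\otimes A(\omega\xi)\to B_e\otimes V_A$ that is non-zero modulo $\m_A$,
\item $V_A$ is de Rham at every $\tau\neq\sigma$, and
\item the Sen weights of $V_A$ at $\sigma$ are $1+k_\sigma/2+\kappa$ and $-k_\sigma/2-\kappa$.
\end{enumerate}
Then $u=-\LI_\sigma\kappa$ if $\sigma\notin\Sigma^{\crit}$, and $\kappa=0$ if $\sigma\in\Sigma^{\crit}$.
\end{Pro}
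\begin{proof}
For a semistable representation $V$, the module $B_e\otimes V$ and the $(\varphi,N)$-module of $V$ determine each other. Hence $B_e\otimes\rho_\p\cong B_e\otimes V_Q$ whenever $\ord(Q)\neq0$. The equivariant maps from $B_e\otimes\Omega(1)$ to this module correspond to the $\Omega$-multiples of $e_0$, so a non-zero one is an isomorphism onto a direct summand as a $B_e\otimes\Omega$-module. By Nakayama's lemma and the condition on the determinant, (1) gives an exact sequence
\begin{equation}\label{Be}
0\too B_e\otimes A(\omega\xi)\too B_e\otimes V_A\too B_e\otimes A(\xi^{-1})\too0 .
\end{equation}

We use Fontaine's theory of almost de Rham representations (see \cite{Fo} and \cite[Sections 3.1 and 3.2]{BHS}). The functor $D_{\mathrm{pdR}}$ is an exact tensor equivalence from almost de Rham $B_\dR$-representations to vector spaces with a nilpotent endomorphism $\nu$. The trivial representations are those with $\nu=0$. For each $\tau$, the $\tau$-component $D_\tau$ of $D_{\mathrm{pdR}}(V_A)$ is free of rank two over $A$. It has a $\nu$-stable filtration with free graded pieces, on which $\nu$ acts by the nilpotent parts of the corresponding Sen weights. (This fixes the sign of $\nu$.)

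The sequence \eqref{Be} defines a $\nu$-stable direct summand $P_\tau\subseteq D_\tau$ of rank one that lifts $\langle e_0\rangle$. On $P_\sigma$ the operator $\nu$ acts by $\kappa$. The filtration of $D_\sigma$ is given by a $\nu$-stable direct summand $F_\sigma$ of rank one that lifts $\Fil_\sigma$. It belongs to the Sen weight $-k_\sigma/2-\kappa$, so $\nu$ acts on it by $-\kappa$.

\textit{The non-critical case.} Here $D_\sigma=P_\sigma\oplus F_\sigma$. For $\tau\neq\sigma$ we have $\nu=0$ on $D_\tau$, and we choose any complement of $P_\tau$. These complements split \eqref{Be} equivariantly over $B_\dR$. We obtain a lattice
\[
L=B_\dR^+\otimes\big(A(\omega\xi)\oplus A(\xi^{-1})\big)\subseteq B_\dR\otimes V_A,
\]
and we put $V'=(B_e\otimes V_A)\cap L$. By the fundamental exact sequence and the snake lemma, $V'$ is an extension of $A(\xi^{-1})$ by $A(\omega\xi)$ with $B_e\otimes V'=B_e\otimes V_A$ and $B_\dR^+\otimes V'=L$. Its reduction modulo $\m_A$ is some $V_Q$. This has the same $(\varphi,N)$-module as $\rho_\p$ and the same Hodge line at $\sigma$. Therefore
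\[
\ord(Q)\neq0\qquad\text{and}\qquad\log_\sigma(Q)=\LI_\sigma\ord(Q).
\]
The class of $V'$ lies in $H^1(\cG,A(\omega\xi^2))$. Its reduction modulo $I$ is thus killed by the boundary map
\[
H^1(\cG,(A/I)(1))\too H^2(\cG,I(1))\cong I .
\]
Lift a cocycle along an $\Omega$-linear section of $A\to A/I$ and use $\m_AI=0$. This shows that the boundary map is reduction modulo $\m_A$ followed by the cup product with $2(u\ord+\kappa\log_\sigma)$. By local class field theory we get $u\ord(Q)+\kappa\log_\sigma(Q)=0$, that is, $u=-\LI_\sigma\kappa$.

\textit{The critical case.} Modulo $I$ the character $\xi$ is trivial, so \eqref{Be} defines a class in $H^1(\cG,B_e\otimes\Omega(1))\otimes_\Omega A/I$. By (2) its image over $B_\dR$ has trivial $\tau$-component for all $\tau\neq\sigma$. By Lemma \ref{trace} the $\sigma$-component is trivial too. Hence $V_A/IV_A$ is de Rham, which means $\nu(D_\sigma)\subseteq ID_\sigma$. In particular, $\nu$ kills $\m_AD_\sigma$. As $\sigma$ is critical, $P_\sigma$ and $F_\sigma$ have generators $f$ and $f'$ that are congruent modulo $\m_A$. Then
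\[
\kappa f=\nu(f)=\nu(f')=-\kappa f'=-\kappa f,
\]
and so $\kappa=0$.
\end{proof}

\section{Comparison of L-invariants}
We return to the quaternion algebra of the Setup. By Theorem \ref{conc}, Proposition \ref{family} applies to all the characters $\chi_{J,T}$.

\subsection{Periods in families}
We interpolate periods by the method of Kisin \cite{Ki} and Bella\"iche--Chenevier \cite{BC}. We use the theorem of Kedlaya--Pottharst--Xiao \cite[Section 4.4]{KPX} that the cohomology of a family of $(\varphi,\Gamma)$-modules over an affinoid is a perfect complex compatible with base change.

\begin{Lem}\label{rank}
Let $\cT$, $x$ and $Z$ be as in Proposition \ref{family}. Let $P$ be a perfect complex over $\cT$ whose fibre at $x$ has no cohomology in negative degrees. Write $h^0(y)$ for the dimension of $H^0$ of its fibre at $y$. If $h^0(z)\geq r$ for all $z\in Z$, then $h^0(x)\geq r$. If moreover $h^0(x)=r$, then $H^0(P\otimes^{L}A)$ is free of rank $r$ and compatible with base change, for all Artinian quotients $A$ of $\cT$ supported at $x$.
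\end{Lem}
\begin{proof}
Near $x$ we represent $P$ by a complex $P^0\to P^1\to\cdots$ of finite free modules whose differentials vanish at $x$. Then $P^0$ has rank $h^0(x)$, which gives the first claim. If this rank is $r$, the first differential vanishes at all points of $Z$ near $x$. Since $\cT$ is reduced, it is zero.
\end{proof}

\begin{Pro}\label{periods}
Let $J$, $T$ and $M$ be as in Proposition \ref{family} and suppose $M\neq0$.
\begin{enumerate}[(i)]
\item We have $T\subseteq\Sigma^{\crit}$.
\item Let $J=\{\sigma\}$ and $T=\emptyset$. For every Artinian quotient $A$ of $\cT$ supported at $x$, the restriction of $\rho_\cT\otimes A$ to $\cG$ satisfies conditions (1)--(3) of Proposition \ref{local}, with $\xi$ and $\kappa=\kappa_\sigma$ coming from $\cT$.
\end{enumerate}
\end{Pro}
\begin{proof}
Let $\Delta$ be the $(\varphi,\Gamma)$-module of $\rho_\cT|_\cG$ over the Robba ring $\cR$, and let
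\[
\delta=\omega\,\chi_{J,T}^{-1}\,\xi\prod_{\tau\in\Sigma_\p\setminus J}\tau^{k_\tau/2}\colon F_\p^\times\too\cT^\times .
\]
For $z\in Z$ we have $\delta_z=\mu^{-1}|\cdot|\prod_{\tau\in\Sigma_\p}\tau^{1+k'_\tau/2}$. As $\pi_{z,\p}$ is a quotient of $i_B(\mu)$, the representation $\rho_z|_\cG$ is semistable, and $\mu^{-1}|\cdot|$ is a subobject of its Weil--Deligne representation. The weights of $\delta_z$ are the larger Hodge--Tate weights of $\rho_z$, so the inclusion of this subobject respects the filtrations. It defines a non-zero morphism $\cR(\delta_z)\to\Delta_z$. At $x$ we have
\[
\delta_x=|\cdot|\prod_{\tau\notin T}\tau^{1+k_\tau/2}\prod_{\tau\in T}\tau^{-k_\tau/2}.
\]
A morphism $\cR(\delta_x)\to\Delta_x$ is the same as an $\Omega$-multiple of $e_0$ that lies in $\Fil_\tau$ for all $\tau\in T$. These morphisms form a line if $T\subseteq\Sigma^{\crit}$, and vanish otherwise.

Apply Lemma \ref{rank} with $r=1$ to the cohomology of $\Delta(\delta^{-1})$. We obtain (i), and a morphism $\cR_A(\delta)\to\Delta_A$ that is non-zero modulo $\m_A$. We pass to $B$-pairs (see \cite{Berger}, \cite{Na}). Twisting by an algebraic character does not change the $B_e$-component of a $B$-pair, and in the situation of (ii) we have $\delta=\omega\xi\prod_\tau\tau^{k_\tau/2}$. This proves (1).

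Let $\tau\neq\sigma$. The $\tau$-weights at $x$ and at the points of $Z$ are $1+k_\tau/2$ and $-k_\tau/2$. Choose $n>1+k_\tau/2$ and let $t_\tau$ be the $\tau$-factor of Fontaine's period $t$. Let $P$ be the cone of the map from the cohomology complex of $t_\tau^{n}\Delta$ to that of $t_\tau^{-n}\Delta$. For a specialization $V$ of $\rho_\cT$ to $A$ or to a point of $Z$, the comparison with the cohomology of $B$-pairs \cite{Na} identifies $H^0$ of the specialization of $P$ with
\[
\big((t^{-n}B_\dR^+/t^{n}B_\dR^+)\otimes_{F_\p,\tau}V\big)^\cG=(B_\dR\otimes_{F_\p,\tau}V)^\cG .
\]
The two sides agree because of the choice of $n$. This space is two-dimensional at $x$ and at the points of $Z$. Lemma \ref{rank} with $r=2$ proves (2).

Finally, the Sen polynomial varies analytically. At $z\in Z$ we have $k'_\sigma/2=k_\sigma/2+\kappa_\sigma(z)$, so (3) follows by density.
\end{proof}

\begin{Cor}\label{companion}
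If $T\not\subseteq\Sigma^{\crit}$, then $H^i(\II_J(\chi_{J,T}))=0$ for all $i$.
\end{Cor}
\begin{proof}
We have $M=0$ by Proposition \ref{periods}(i). Now apply Proposition \ref{family}(i).
\end{proof}

\subsection{Proof of the Main Theorem}

\begin{Thm}\label{thmA}
Let $\sigma\in\Sigma_\p$ and $\lambda\in\Lambda_{\{\sigma\}}$. The map $c_{\{\sigma\},\lambda}$ is zero if $\lambda\in\LI_\sigma^{\FM}$ and surjective otherwise. In particular, $\LI_\sigma(\pi)^\epsilon=\LI_\sigma^{\FM}$.
\end{Thm}
\begin{proof}
Let $J=\{\sigma\}$, $T=\emptyset$, $\kappa=\kappa_\sigma$ and $\II=\II_J(\chi_J)$. The dual of $c_{J,\lambda}$ is the composition
\[
H_{q+1}(W)\xrightarrow{\ \iota\ }H_{q+1}(\II)\xrightarrow{\ \partial_\lambda^\vee\ }H_q(\II)\too H_q(\St_J).
\]
The last map is injective because $H_q(W)=0$. The map $\iota$ is injective too. Indeed, $W\subseteq\II_\emptyset(1)\subseteq\II$ has successive quotients $\St_\emptyset$ and $\II_J(\chi_{J,J})$. Both have trivial $H_{q+2}$, by Lemma \ref{classical} and by Proposition \ref{family}(i). In particular, $M\neq0$. It remains to compute $\partial_\lambda^\vee$ on the image of $\iota$.

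Let $\widehat\cT$ be the completion of $\cT$ at $x$. It is finite over $\Omega[[\kappa]]$, its residue field is $\Omega$, and its maximal ideal $\m_x$ is generated by $\m$, $u$ and $\kappa$. Let $\fa=(u,\kappa)\subseteq\widehat\cT$. By Proposition \ref{periods} we may apply Proposition \ref{local} to $A=\widehat\cT/\m_x\fa$ and $I=\fa/\m_x\fa$. It shows that $u+\LI_\sigma\kappa$ lies in $\m_x\fa$ if $\sigma$ is non-critical, and that $\kappa$ does if $\sigma$ is critical. We solve this relation for $u$ in the first case and for $\kappa$ in the second. Putting $w=\kappa$ and $w=u$ respectively, we find $\alpha,\beta\in\widehat\cT$, one of which is $1$, such that
\begin{equation}\label{ratio}
u=\alpha w,\qquad\kappa=\beta w,\qquad\LI_\sigma^{\FM}=\Omega\cdot\big(\alpha(x)\ord+\beta(x)\log_\sigma\big).
\end{equation}
Since $\kappa$ is injective on $\widehat M$, so is $w$.

By Proposition \ref{family}(i), $H_{q+\bullet}(\II)$ is the homology of the Koszul complex of $u$ and $\kappa$ on $\widehat M$. Hence $H_q(\II)=\widehat M/w\widehat M$. The $1$-cycles are the pairs $(m_1,m_2)$ with $um_1+\kappa m_2=0$, or equivalently $\alpha m_1+\beta m_2=0$. These are exactly the pairs $(\beta m,-\alpha m)$ with $m\in\widehat M$, and the boundaries are those with $m\in w\widehat M$. So $H_{q+1}(\II)\cong\widehat M/w\widehat M$ as well.

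Write $\lambda=\lambda_0\ord+\lambda_1\log_\sigma$. On $N_\lambda$ the elements $u$ and $\kappa$ act as $-\lambda_0\eta$ and $-\lambda_1\eta$. Up to sign, the boundary map therefore sends the cycle $(m_1,m_2)$ to $\lambda_0m_1+\lambda_1m_2$. In other words,
\[
\partial_\lambda^\vee=\pm(\lambda_0\beta-\lambda_1\alpha)\colon\widehat M/w\widehat M\too\widehat M/w\widehat M .
\]
The image of $\iota$ is non-zero and killed by $\m$ (Lemma \ref{classical}). It is also killed by $u$ and $\kappa$, hence by $\m_x$. On this image $\partial_\lambda^\vee$ is thus multiplication by the scalar $\pm(\lambda_0\beta(x)-\lambda_1\alpha(x))$. By \eqref{ratio} the scalar vanishes exactly if $\lambda\in\LI_\sigma^{\FM}$.
\end{proof}

\begin{Thm}\label{thmB}
The representation $\pi$ is non-critical at $\p$ if and only if $\rho_\p$ is non-critical. Moreover, $\LI^{\FM}\subseteq\LI_\p(\pi)^\epsilon$, with equality if $\#\Sigma^{\crit}\leq1$.
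\end{Thm}
\begin{proof}
Suppose that $\Sigma^{\crit}\subseteq J'\subseteq\Sigma_\p$. By Corollary \ref{companion}, all terms of \eqref{BGG} for $J=\Sigma_\p$ after the first two have trivial cohomology. Hence
\begin{equation}\label{iso}
H^i(\II_{\Sigma_\p}(\chi_{\Sigma_\p}))\xrightarrow{\ \sim\ }H^i(\II_{J'}(\chi_{J'}))\qquad\text{and}\qquad H^i(\St_{\Sigma_\p})\xrightarrow{\ \sim\ }H^i(\St_{J'})
\end{equation}
for all $i$ and all sign characters. If $\rho_\p$ is non-critical, we may take $J'=\emptyset$, and so $\pi$ is non-critical.

Conversely, let $\pi$ be non-critical and $\sigma\in\Sigma_\p$. By the five lemma $H^q(\St_{\Sigma_\p})\to H^q(\St_\emptyset)$ is bijective. It factors through $H^q(\St_{\{\sigma\}})$, so this space surjects onto $H^q(\St_\emptyset)$. By \eqref{res} and Lemma \ref{classical} we get $c_{\{\sigma\},\ord}\neq0$. Theorem \ref{thmA} now shows that $\ord\notin\LI_\sigma^{\FM}$, so $\sigma$ is not critical.

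By \eqref{res} we have $\LI_\sigma(\pi)^\epsilon\subseteq\LI_\p(\pi)^\epsilon$ for all $\sigma$. With Theorem \ref{thmA} this gives $\LI^{\FM}\subseteq\LI_\p(\pi)^\epsilon$. If $\Sigma^{\crit}\subseteq\{\sigma\}$, then $\LI^{\FM}$ is a hyperplane. In that case \eqref{iso} with $J'=\{\sigma\}$ and \eqref{res} show that $\LI_\p(\pi)^\epsilon\cap\Lambda_{\{\sigma\}}=\LI_\sigma(\pi)^\epsilon$, which is a line. So $\LI_\p(\pi)^\epsilon$ is a proper subspace, and it equals $\LI^{\FM}$.
\end{proof}

Theorems \ref{thmA} and \ref{thmB} together are the Main Theorem.

\subsection{Consequences}

\begin{Cor}\label{cor}
\begin{enumerate}[(i)]
\item The lines $\LI_\sigma(\pi)^\epsilon$ and the non-criticality of $\pi$ do not depend on $\epsilon$, on $K^\p$, on $S$, or on the quaternion algebra split at $\p$ on which $\pi$ is realized. Together with the weight, these lines determine $\rho_\p$.
\item The equality $\LI_\p(\pi)^\epsilon=\LI^{\FM}$ holds if $[F_\p:\Q_p]\leq2$. It also holds if $[F_\p:\Q_p]\leq4$ and the $k_\sigma$, $\sigma\in\Sigma_\p$, are equal.
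\item Suppose that the transfer of $\pi$ to $\PGL_2$ is the base change of a cohomological representation over a subfield $F_0$, which is Steinberg at the prime $\p_0$ below $\p$. If $F_{0,\p_0}=\Q_p$, then $\pi$ is non-critical at $\p$.
\end{enumerate}
\end{Cor}
\begin{proof}
The first claim follows from the Main Theorem, since $\rho_\p$ is determined by its filtered $(\varphi,N)$-module. In the cases of (ii), the inequality \eqref{wa} excludes two critical embeddings. In (iii), the Galois representation over $F_0$ is non-critical at $\p_0$ by \eqref{wa}. Restriction to $\cG$ only extends scalars on the Hodge line and on the kernel of $N$. Hence $\rho_\p$ is non-critical, and Theorem \ref{thmB} applies.
\end{proof}

Part (iii) applies to base changes of elliptic newforms of even weight at least $4$ at primes with $[F_\p:\Q_p]\geq3$. These have critical slope, so the numerical criterion of \cite[Corollary 2.14]{GP} does not cover them.

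\end{document}
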